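\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Wedge}[1]{{\textstyle\bigwedge^{#1}}}

\title{An elementary proof of Property $N_p$ for line bundles on a class of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective toric variety of dimension $n\ge2$ that satisfies the uniform unimodularity condition and the Thomsen stratification intersection-number condition. Song and Wen proved that a line bundle on $X$ has Property $N_p$ once its degree on every invariant curve is at least $n-1+p$. We give a short proof by induction on $p$, which uses only global sections and the contractibility of convex polytopes. The proof also shows that degree at least $p$ is enough.
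\end{abstract}

\maketitle

\section{Introduction}

Consider a basepoint-free line bundle $L$ on a projective variety $X$ over an algebraically closed field $\kk$. Put $V=H^0(X,L)$. The section ring $R=\bigoplus_{q\ge0}H^0(X,L^q)$ is a graded module over $S=\operatorname{Sym}^\bullet V$, and we write $E_\bullet$ for its minimal graded free resolution.

\begin{definition}
For $p\ge0$, the bundle $L$ has Property $N_p$ if $E_0=S$ and, for $1\le i\le p$, the module $E_i$ is a direct sum of copies of $S(-i-1)$.
\end{definition}

One would like to read off this property from numerical data. Green showed that $\mathcal O_{\PP^n}(d)$ has Property $N_p$ for $d\ge p$ \cite[Theorem 2.2]{Green}. Hering, Schenck and Smith \cite{HSS} extended this to products of projective spaces. They also showed that on any projective toric variety of dimension $n\ge2$, the $d$-th power of an ample line bundle has Property $N_p$ for $d\ge n-1+p$. Song and Zhu conjectured that $L$ need not be a power, and that it suffices to have $L\cdot C\ge n-1+p$ for all torus-invariant curves $C$; see \cite[Conjecture 1.2]{SW}. Song and Wen \cite[Theorem 1.3]{SW} proved this for smooth $X$ under two conditions on the fan, which are recalled in \S\ref{sec:hyp}.

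The purpose of this note is to give a simpler proof of their theorem. The argument makes no use of the summand $n-1$, so we state the result in a stronger form.

\begin{theorem}\label{thm:main}
Suppose that the uniform unimodularity condition and the Thomsen stratification intersection-number condition hold for a smooth projective toric variety $X$ of dimension $n\ge2$, and let $p\ge0$. If a line bundle $L$ has $L\cdot C\ge p$ for all $T$-invariant curves $C$, then it has Property $N_p$. In particular, this is so when $L\cdot C\ge n-1+p$ for all such $C$.
\end{theorem}

The proof in \cite{SW} takes place on the products $X^r$, for $2\le r\le p+2$. It combines Green's criterion on ideals of diagonals, a tensor product of Hanlon--Hicks--Lazarev resolutions \cite{HHL}, an exactness result for that tensor product, the K\"unneth formula, and a vanishing theorem for the Thomsen collection. We use none of these, and no higher sheaf cohomology. Instead we cut the polytope of $L$ into cells. The cellular chains give a complex of spaces of sections, which is exact because an intersection of two polytopes is convex. Induction on $p$ along this complex writes each relevant Koszul cycle as $\sum v_az_a$, with $v_a\in V$ and each $z_a$ a cycle. Such a sum is the boundary of $\sum v_a\wedge z_a$.

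The ingredients come from earlier work. The complex in Lemma~\ref{lem:exact} is a graded piece of a cellular resolution in the sense of Bayer and Sturmfels \cite{BS}. For unimodular varieties this resolution goes back to Bayer, Popescu and Sturmfels \cite{BPS}. Cranton Heller \cite{CH} constructed it for every nef line bundle on a smooth projective toric variety, proved its exactness by the convexity argument repeated below, and related it to \cite{HHL}. Bruns, Conca and R\"omer \cite[\S2]{BCR} proved Green's theorem by showing inductively that Koszul cycles are generated in low degree and then using that $V$ annihilates Koszul homology. What we add is that the cellular complex carries such an induction, and that the intersection-number condition of Song and Wen is exactly the inequality it needs.

\section{Hypotheses for the Main Theorem}\label{sec:hyp}

This section recalls the two conditions and extracts the one consequence of each that the proof uses.

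Let $X$ be a smooth projective toric variety of dimension $n$, with torus $T$, dual lattices $M$ and $N$, and fan $\Sigma$ in $N_\RR$. A ray $\rho\in\Sigma(1)$ has primitive generator $u_\rho$ and divisor $D_\rho$. We represent line bundles by $T$-invariant divisors and write them additively. The letter $C$ always denotes a $T$-invariant curve. For $D=\sum a_\rho D_\rho$, put
\[
P_D=\{\theta\in M_\RR\mid\langle\theta,u_\rho\rangle\ge-a_\rho\text{ for all }\rho\}.
\]
We need three textbook facts.
\begin{itemize}
\item[(T1)] The space $H^0(D):=H^0(X,\mathcal O_X(D))$ is the subspace of $\kk[M]$ spanned by the characters $\chi^m$ with $m\in P_D\cap M$ \cite[\S3.4]{Fulton}.
\item[(T2)] If $D$ is nef, that is, $D\cdot C\ge0$ for all $C$, then $D$ is basepoint-free and $P_D$ is the convex hull of the Cartier data of $D$ on the maximal cones \cite[Theorems 6.3.12 and 6.1.7]{CLS}. Cartier data are additive, so $P_{D+D'}=P_D+P_{D'}$ for nef $D$ and $D'$.
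\item[(T3)] Suppose that $C$ corresponds to the common wall of the maximal cones generated by $u_1,\dots,u_{n-1},u_n$ and by $u_1,\dots,u_{n-1},u_{n+1}$. Then $D_n\cdot C=D_{n+1}\cdot C=1$, the relation $\sum_{i=1}^{n+1}(D_i\cdot C)u_i=0$ holds, and $D_\rho\cdot C=0$ for every ray outside these two cones \cite[\S5.1]{Fulton}.
\end{itemize}

\subsection{Thomsen stratification}
The hyperplanes $\langle\theta,u_\rho\rangle=c$, with $\rho\in\Sigma(1)$ and $c\in\ZZ$, divide $M_\RR$ into relatively open polytopes, which we call \emph{cells}. Two points lie in the same cell exactly when, for every $\rho$, they give the same floor and the same ceiling of $\langle\,\cdot\,,u_\rho\rangle$. The closures of the cells form a locally finite polyhedral complex. Any intersection of closed half-spaces bounded by these hyperplanes is a subcomplex. In particular, $P_D$ and $m-P_D$ are finite subcomplexes for every $D$ and every $m\in M$. To a cell $\tau$ we attach the divisor
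\[
d_\tau=\sum_{\rho}\lceil\langle\theta,u_\rho\rangle\rceil D_\rho,\qquad\theta\in\tau .
\]

For $J\subseteq\Sigma(1)$, consider the locus in $M_\RR/M$ where $\langle\theta,u_\rho\rangle$ is an integer precisely for $\rho\in J$. The connected components of these loci are the strata of the \emph{Thomsen stratification}, due to Bondal \cite{Bondal}. On the preimage of such a locus in $M_\RR$, all the floors and ceilings are locally constant, so its components are cells. As $M_\RR\to M_\RR/M$ is a covering map, the $k$-dimensional strata are the images of the $k$-dimensional cells. If the stratum $\sigma$ is the image of $\tau$, then $d_\sigma$ denotes the class of $d_\tau$. This is well defined, because translating $\tau$ by $m\in M$ adds $\operatorname{div}\chi^m$ to $d_\tau$.

\subsection{Uniform unimodularity condition}

\begin{condition}[Uniform unimodularity]\label{cond:1}
Any $n$ linearly independent vectors among the $u_\rho$ form a basis of $N$.
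\end{condition}

At a $0$-dimensional cell, $n$ linearly independent vectors $u_\rho$ take integer values. Hence Condition~\ref{cond:1} implies, as noted in \cite[Proposition 2.2]{BPS} and \cite[Proposition 2.3]{SW}, that
\begin{equation}\label{eq:vertices}
\text{every $0$-dimensional cell is a point of $M$.}
\end{equation}

\subsection{Thomsen stratification intersection-number condition}
Let $A(X)$ be the largest of the numbers $D_\rho\cdot C$. Let $B(X)$ be the largest of the numbers $d_\sigma\cdot C$ with $\dim\sigma=0$.

\begin{condition}[Intersection numbers]\label{cond:2}
The inequality $d_\sigma\cdot C\le B(X)+A(X)\dim\sigma$ holds for all strata $\sigma$ and all $C$.
\end{condition}

Under Condition~\ref{cond:1} the two constants are easily found, as in \cite[Lemma 2.6]{SW}. By \eqref{eq:vertices}, the divisor of a $0$-dimensional cell is principal, so $B(X)=0$. In (T3), the numbers $-D_i\cdot C$ for $i\le n$ are the coordinates of $u_{n+1}$ in the basis $u_1,\dots,u_n$. By Cramer's rule they lie in $\{0,\pm1\}$, so $A(X)=1$. The two conditions together therefore give
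\begin{equation}\label{eq:degree}
d_\tau\cdot C\le\dim\tau\qquad\text{for all cells $\tau$ and all $C$.}
\end{equation}

\section{Property $N_p$}\label{sec:Np}

We now assume Conditions~\ref{cond:1} and \ref{cond:2}. Fix a nef divisor $L$, and put $P=P_L$ and $V=H^0(L)$. We first construct the cellular complex, and then use it to prove a vanishing statement for Koszul homology.

Orient the cells, giving points the positive orientation. Let $(\widetilde C_\bullet(P),\partial)$ be the augmented cellular chain complex of $P$ over $\kk$, so that $\widetilde C_{-1}(P)=\kk$. For any divisor $D$, define subspaces $F_j(D)\subseteq\widetilde C_j(P)\otimes\kk[M]$ by
\[
F_{-1}(D)=H^0(D+L),\qquad
F_j(D)=\bigoplus_{\tau\subseteq P,\ \dim\tau=j}[\tau]\otimes H^0(D-d_\tau)\quad(j\ge0).
\]

\begin{lemma}[cf.\ {\cite[\S2]{CH}}]\label{lem:exact}
The spaces $F_\bullet(D)$ form a subcomplex of $\widetilde C_\bullet(P)\otimes\kk[M]$. If $D$ is nef, then
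\[
\cdots\xrightarrow{\ \partial\ }F_1(D)\xrightarrow{\ \partial\ }F_0(D)\xrightarrow{\ \partial\ }F_{-1}(D)\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
Write $D=\sum a_\rho D_\rho$, fix $m\in M$, and let $\theta$ be a point of a cell $\tau$. By (T1), we have $\chi^m\in H^0(D-d_\tau)$ if and only if
\[
\langle m,u_\rho\rangle+a_\rho\ge\lceil\langle\theta,u_\rho\rangle\rceil\qquad\text{for all }\rho .
\]
The left side is an integer, so the ceiling may be dropped, and the condition becomes $\tau\subseteq m-P_D$. Thus in degrees $j\ge0$, the $\chi^m$-component of $F_\bullet(D)$ is the cellular chain complex of
\[
Q_m=P\cap(m-P_D).
\]
If $Q_m\ne\emptyset$, then $m\in P+P_D\subseteq P_{D+L}$, so $\chi^m\in F_{-1}(D)$. The $\chi^m$-component is then the augmented chain complex of $Q_m$, which is exact because $Q_m$ is convex. If $Q_m=\emptyset$, the component is zero in degrees $j\ge0$. For nef $D$ it is also zero in degree $-1$, since $m\notin P+P_D=P_{D+L}$ by (T2).
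\end{proof}

The Koszul differential on $\Wedge{\bullet}V\otimes\kk[M]$ is the $\kk[M]$-linear map
\[
\delta(v_1\wedge\dots\wedge v_i\otimes f)=\sum_{s=1}^i(-1)^{s-1}v_1\wedge\dots\wedge\widehat{v_s}\wedge\dots\wedge v_i\otimes v_sf .
\]
It satisfies
\begin{equation}\label{eq:homotopy}
\delta(v\wedge z)=vz-v\wedge\delta z\qquad(v\in V),
\end{equation}
where $vz$ denotes multiplication in the factor $\kk[M]$. For a divisor $D$ and $p\ge0$, let $K_p(D)$ be the homology in the middle of
\[
\Wedge{p+1}V\otimes H^0(D)\xrightarrow{\ \delta\ }\Wedge{p}V\otimes H^0(D+L)\xrightarrow{\ \delta\ }\Wedge{p-1}V\otimes H^0(D+2L),
\]
with $\Wedge{-1}V=0$. Property $N_p$ concerns only the case where $D$ is a multiple of $L$, but the induction requires us to let $D$ vary.

\begin{proposition}\label{prop:vanishing}
Let $p\ge0$. If $D\cdot C\ge p$ for all $C$, then $K_p(D)=0$.
\end{proposition}

\begin{proof}
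We use strong induction on $p$, for all $D$ at once. For $p=0$ the argument below makes no use of the inductive hypothesis. Set
\[
G_{i,j}=\Wedge{i}V\otimes F_j\bigl(D+(p-i)L\bigr)\qquad(i\ge0,\ j\ge-1),
\]
and $G_{i,j}=0$ for other indices. On $\Wedge{\bullet}V\otimes\widetilde C_\bullet(P)\otimes\kk[M]$, the map $\partial$ acts on the middle factor and $\delta$ on the outer two, so they commute. By Lemma~\ref{lem:exact} and the inclusions $V\cdot H^0(D')\subseteq H^0(D'+L)$, they restrict to maps
\[
\partial\colon G_{i,j}\to G_{i,j-1},\qquad\delta\colon G_{i,j}\to G_{i-1,j}.
\]
The group $K_p(D)$ is the $\delta$-homology at $G_{p,-1}$. We have two exactness statements.
\begin{itemize}
\item[(a)] \emph{For $0\le i\le p$, the complex $(G_{i,\bullet},\partial)$ is exact.} This is Lemma~\ref{lem:exact}, since $D+(p-i)L$ is nef.
\item[(b)] \emph{For $1\le j\le p$, the complex $(G_{\bullet,j},\delta)$ is exact at $G_{p-j,j}$.} Indeed, its homology there is
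\[
\bigoplus_{\tau\subseteq P,\ \dim\tau=j}K_{p-j}\bigl(D+(j-1)L-d_\tau\bigr).
\]
By \eqref{eq:degree} we have $(D+(j-1)L-d_\tau)\cdot C\ge p-j$, so every summand vanishes by induction.
\end{itemize}

\textbf{Step 1: Lift cycles to the vertices of the complex.} We claim that for $0\le j\le p$, every $z\in G_{p-j,j-1}$ with $\partial z=0$ and $\delta z=0$ has the form $z=\partial w$ with $w\in G_{p-j,j}$ and $\delta w=0$.

This is a diagram chase, by descending induction on $j$. By (a), $z=\partial w_0$ for some $w_0\in G_{p-j,j}$. If $j=p$, then $\delta w_0\in G_{-1,p}=0$ and we are done. If $j<p$, then $\delta w_0\in G_{p-j-1,j}$ is killed by both $\partial$ and $\delta$. The claim for $j+1$ gives $\delta w_0=\partial w'$ with $w'\in G_{p-j-1,j+1}$ and $\delta w'=0$. By (b), $w'=\delta y$ for some $y\in G_{p-j,j+1}$. Then $w=w_0-\partial y$ satisfies $\partial w=z$ and $\delta w=0$.

\textbf{Step 2: Every cycle is a boundary.} Let $z\in G_{p,-1}$ with $\delta z=0$. The case $j=0$ of Step 1 gives $z=\partial w$ with $w\in G_{p,0}$ and $\delta w=0$. By \eqref{eq:vertices}, each $0$-dimensional cell in $P$ is a point $a\in P\cap M$. For such a point, $\chi^a\in V$ and $H^0(D-d_a)=\chi^aH^0(D)$. So we can write
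\[
w=\sum_a[a]\otimes\chi^az_a,\qquad z_a\in\Wedge{p}V\otimes H^0(D),
\]
and $\delta w=0$ means that $\delta z_a=0$ for every $a$. By \eqref{eq:homotopy},
\[
z=\partial w=\sum_a\chi^az_a=\delta\Bigl(\sum_a\chi^a\wedge z_a\Bigr).
\]
The sum in parentheses lies in $\Wedge{p+1}V\otimes H^0(D)$. Hence $K_p(D)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bundle $L$ is nef, hence basepoint-free by (T2). Computing $\operatorname{Tor}^S_i(R,\kk)$ from the Koszul resolution of $\kk$ shows that, for $q\ge1$, the number of generators of $E_i$ in degree $i+q$ is $\dim K_i((q-1)L)$. By Proposition~\ref{prop:vanishing}, this number is zero whenever $(q-1)p\ge i$.

For $i=0$ this covers all $q\ge1$, and since $R_0=\kk$ we get $E_0=S$. For $1\le i\le p$ it covers all $q\ge2$, so $E_i$ has no generator of degree greater than $i+1$. Finally, $S\to R$ is bijective in degrees $0$ and $1$. By minimality, $E_i$ therefore has no generator of degree less than $i+1$ when $i\ge1$.
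\end{proof}

When $L$ is ample, the numbers $L\cdot C$ are the lattice lengths of the edges of $P_L$. In the language of polytopes the theorem reads as follows.

\begin{corollary}
Let $P$ be a smooth lattice polytope of dimension $n\ge2$ whose normal fan satisfies Conditions~\ref{cond:1} and \ref{cond:2}. If each edge of $P$ has lattice length at least $p$, then the line bundle defined by $P$ has Property $N_p$.
\end{corollary}

\section{Open Questions}

We close with the role of Condition~\ref{cond:2}; nothing in this section is needed for the proof above. It is conjectured in \cite[Conjecture 4.2]{SW} that this condition holds for all smooth proper toric varieties. In fact it can fail even in the presence of Condition~\ref{cond:1}.

\begin{example}
Let $e_1,\dots,e_4$ be a basis of $N$ and $e_0=-(e_1+\dots+e_4)$. In the fan of $\PP^4$, perform star subdivisions at
\[
v=e_0+e_3+e_4=-(e_1+e_2)\quad\text{and then at}\quad v'=e_0+e_1+e_4=-(e_2+e_3).
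\]
The resulting variety is smooth and projective. Up to sign, each ray generator is a sum of consecutive basis vectors. Interval matrices are totally unimodular, so Condition~\ref{cond:1} holds. Neither maximal cone containing $e_1,e_2,e_3$ has been subdivided, so the curve $C$ of this wall has $D_{e_i}\cdot C=1$ for $0\le i\le4$. The segment $\tau=\{(t,-t,t,0)\mid0<t<1\}$ lies in the line where $e_4$, $v$ and $v'$ vanish, and is a cell. We have $d_\tau=D_{e_1}+D_{e_3}$, so $d_\tau\cdot C=2>\dim\tau$. Thus \eqref{eq:degree} fails, and with it Condition~\ref{cond:2}.
\end{example}

The argument of \S\ref{sec:Np} still gives a bound under Condition~\ref{cond:1} alone. By (T3), for $\theta\in\tau$,
\[
d_\tau\cdot C=\sum_\rho\bigl(\lceil\langle\theta,u_\rho\rangle\rceil-\langle\theta,u_\rho\rangle\bigr)\,D_\rho\cdot C .
\]
At most $n+1$ terms are nonzero and each is less than $1$, so $d_\tau\cdot C\le n$. Condition~\ref{cond:2} entered only in statement (b), and this inequality can replace it there if we assume $D\cdot C\ge np$ in Proposition~\ref{prop:vanishing}. Hence Condition~\ref{cond:1} and the bound $L\cdot C\ge np$ imply Property $N_p$. We do not know whether the factor $n$ can be removed.

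\begin{problem}
Assume only Condition~\ref{cond:1}. Does the bound $L\cdot C\ge p$, or at least the bound $L\cdot C\ge n-1+p$, imply Property $N_p$?
\end{problem}

\end{document}
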